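\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\quat}{\mathbb{H}}
\newcommand{\refl}{\textsc{Refl}}
\newcommand{\braid}{\textsc{Braid}}
\newcommand{\cat}{\textsc{CAT}}

\begin{document}

\title[A complement complex from the $16$-cell]{The Cot\'e--McCammond
  complement complex by way of the $16$-cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cot\'e and McCammond showed that the hyperplane complement of the
  complex euclidean reflection group with linear part $G_4$ has a
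  non-positively curved deformation retract made of equilateral
  triangles, with M\"obius-Kantor graphs as vertex links.  We give a
  short proof.  The fixed hyperplanes are unions of triangles in the
  regular tiling of $\R^4$ by $16$-cells, and they cover all of its
  edges, so one straight-line homotopy pushes their complement onto a
  dual $2$-complex.  The links come from the multiplication table of
  the quaternion group.  The results of Cot\'e and McCammond on
  isolated fixed points and on the braid group follow quickly.
\end{abstract}
\maketitle

\section*{Introduction}

A standard way to find a cell complex inside the complement of a
hyperplane arrangement is to cut the ambient space into cells so that
the hyperplanes form a subcomplex, and then to pass to dual cells.
This idea lies behind the models of Salvetti \cite{Sa87} and of
Bj\"orner and Ziegler \cite{BjZi92}, and behind later ones such as
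\cite{DePa19}.  For an arrangement with no real form, however, the
cutting usually involves choices that break its symmetry.  Cot\'e and
McCammond \cite{CoMc21} used a different method to find a fully
symmetric model for the arrangement of $\refl(\wt G_4)$, the cocompact
reflection group on $\C^2$ with linear part of Shephard-Todd type
$G_4$, listed by Popov as $[K_4]$ \cite{Po82}.  In this article we give
a simpler proof of their main theorem and of its two companions.

\begin{main}[Complement complex]\label{main:complement}
  There is an equivariant deformation retraction from the hyperplane
  complement of $\refl(\wt G_4)$ onto a piecewise euclidean
  $2$-complex $K$.  The $2$-cells of $K$ are equilateral triangles,
  its vertex links are M\"obius-Kantor graphs, and it is
  non-positively curved.
\end{main}

The proof in \cite{CoMc21}, the only earlier one we know of, works with
Voronoi cells, which are regular $24$-cells.  It traces the hyperplanes
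through the boundary of a $24$-cell using diagrams of spherical lenses
and necklaces of octahedra, retracts in two stages onto a complex for
the finite group, and patches these local retractions together.  The
patching needs a further computation, showing that a hyperplane cannot
touch a Voronoi cell without passing through its center.

Our observation is that the standard method applies after all, with no
choices, because \emph{the hyperplanes already form a subcomplex of the
regular tiling of $\R^4$ by $16$-cells}.  This is seen by rounding
coordinates, and it replaces all of the steps just listed.  When the
vertices of a tile are labeled by the quaternion group $Q$, the
hyperplanes meet it in the eight triangles $q\{i,j,k\}$ with $q\in Q$.
Each edge of the tile lies in at least one of these triangles, which
makes the dual complex $2$-dimensional, and in at most one, which makes
it non-positively curved.

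The other two theorems concern stabilizers.  A point is \emph{regular}
if no non-trivial group element fixes it, and $\braid(\wt G_4)$ is the
fundamental group of the set of regular points modulo $\refl(\wt G_4)$.

\begin{main}[Isolated fixed points]\label{main:fixed-points}
  The hyperplane complement of $\refl(\wt G_4)$ contains non-regular
  points.  They are exactly the vertices of $K$, and their stabilizers
  have order~$2$.
\end{main}

Puente and Shepler \cite{PuSh18} study this failure of Steinberg's
theorem for other groups.  In \cite{CoMc21} the non-regular points are
handled by altering $K$ near its vertices.  We leave $K$ as it is,
since deleting a closed discrete set from a $4$-manifold does not
change its fundamental group.

\begin{main}[Braid group]\label{main:braid-group}
  The universal cover of $K$ carries a proper cocompact isometric
  action of $\braid(\wt G_4)$ with vertex stabilizers of order~$2$.
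  Thus $\braid(\wt G_4)$ is a $\cat(0)$ group with $2$-torsion.
\end{main}

All three theorems, the complex $K$ and the quaternionic model of the
group are due to Cot\'e and McCammond, but we use none of their lemmas.
The figures that appear in our proof are classical.  The eight
triangles form the regular complex polygon $3\{3\}3$, their pattern
throughout the tiling is the complex honeycomb $3\{3\}3\{4\}3$
\cite{Sh52,Co91}, and the embedding of the M\"obius-Kantor graph in the
$4$-cube, which we use in dual form, is in \cite{Co50}.  Beyond
elementary algebra and topology, the proofs quote only the existence of
the tiling and Gromov's link condition.

The article moves from general tilings to the particular group.
Section~\ref{sec:dual} recalls the retraction onto a dual complex, and
Section~\ref{sec:16-cell} treats the $16$-cell and its tiling.
Section~\ref{sec:group} locates the hyperplanes in this tiling, and
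Section~\ref{sec:theorems} deduces the three theorems.

\section{Dual complexes\label{sec:dual}}

This section contains the only deformation retraction that we need.

\begin{defn}[Tilings and dual cells]
  A \emph{tiling} of a euclidean space $E$ is a locally finite
  face-to-face decomposition of $E$ into convex polytopes, called
  \emph{tiles}.  Its \emph{faces} are the nonempty closed faces of the
  tiles, including the tiles themselves.  Write $\hat\sigma$ for the
  barycenter of a face $\sigma$.  The barycentric subdivision has a
  simplex with vertices $\hat\sigma_0,\dots,\hat\sigma_n$ for each
  chain of faces $\sigma_0\subsetneq\dots\subsetneq\sigma_n$.  The
  \emph{dual cell} $\sigma^*$ is the union of those simplices with
  $\sigma\subset\sigma_0$.  Two dual cells $\sigma^*$ and $\tau^*$
  that meet do so in the dual of the smallest face containing
  $\sigma$ and $\tau$.
\end{defn}

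The next lemma is standard; compare \cite[\S70]{Mu84}.

\begin{lem}[Retraction]\label{lem:retract}
  If $M$ is a union of faces of a tiling of $E$, then $E\setminus M$
  deformation retracts onto $\bigcup_{\sigma\not\subset M}\sigma^*$.
  The homotopy commutes with every isometry that preserves the tiling
  and $M$.
\end{lem}

\begin{proof}
  Write $x=\sum_\sigma t_\sigma(x)\hat\sigma$ in the barycentric
  coordinates of the subdivision, and put
  $\lambda(x)=\sum_{\sigma\not\subset M}t_\sigma(x)$.  The point $x$
  lies in the relative interior of the largest $\sigma$ with
  $t_\sigma(x)>0$, so $E\setminus M$ is the set where $\lambda>0$.
  The union in the statement is the set where $\lambda=1$.  Move each
  $x\notin M$ at constant speed along the segment from $x$ to
  \[ \frac{1}{\lambda(x)}\sum_{\sigma\not\subset M}
     t_\sigma(x)\,\hat\sigma .\]
  This segment lies in one simplex, and along it $\lambda$ changes
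  linearly from $\lambda(x)$ to $1$, so it misses $M$.  The motion is
  continuous and equivariant, and it fixes the points where
  $\lambda=1$.
\end{proof}

\section{The $16$-cell\label{sec:16-cell}}

In this section we find the M\"obius-Kantor graph in the $16$-cell and
describe the dual cells of the associated tiling.  We identify the
quaternions $\quat$ with $\R^4$ using the orthonormal basis $1,i,j,k$.

\begin{defn}[The $16$-cell and its special triangles]
  The \emph{$16$-cell} $C$ is the convex hull of the group
  $Q=\{\pm1,\pm i,\pm j,\pm k\}$, which acts on $C$ by left
  multiplication.  The proper faces of $C$ are the simplices spanned
  by subsets of $Q$ with no antipodal pair, and we often name them by
  their vertex sets.  Let $\Delta$ be the triangle spanned by
  $S=\{i,j,k\}$.  The triangles $q\Delta$ with $q\in Q$ are called
  \emph{special}.
\end{defn}

\begin{lem}[Edges]\label{lem:edges}
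  Each edge of $C$ lies in $q\Delta$ for exactly one $q\in Q$.
\end{lem}

\begin{proof}
  As $(s,s')$ runs over the six ordered pairs of distinct elements of
  $S$, the ratio $s^{-1}s'$ takes each of the values
  $\pm i,\pm j,\pm k$ once.  If $\{p,p'\}$ is an edge, then
  $p^{-1}p'\neq\pm1$, so the equations $p=qs$ and $p'=qs'$ have a
  unique solution $(q,s,s')$.
\end{proof}

The \emph{M\"obius-Kantor graph} is the incidence graph between the
elements of $\Z/8$ and the eight triples $\{n,n+1,n+3\}$ \cite{Co50}.

\begin{lem}[Facets]\label{lem:facets}
  Join two facets of $C$ when they share a triangle that is not
  special.  The resulting graph is the M\"obius-Kantor graph, and it
  has no cycle of length less than $6$.
\end{lem}

\begin{proof}
  A facet is a choice of signs in $\{\pm1,\pm i,\pm j,\pm k\}$, and
  crossing a triangle changes one sign.  The group $Q$ acts freely on
  the facets, since it acts freely on their barycenters.  It also
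  preserves the parity of the number of minus signs, since $i$ and $j$
  each permute the coordinates and negate two of them.  So the eight
  even facets and the eight odd facets are, respectively,
  \[ A_q=q\{1,i,j,k\} \quad\text{and}\quad B_q=q\{1,-i,-j,-k\}
     \qquad (q\in Q). \]
  One neighbor of $A_1$ lies across the special triangle $\Delta$.
  The other three are
  \[ B_i=\{1,i,j,-k\},\quad B_j=\{1,-i,j,k\},\quad B_k=\{1,i,-j,k\}. \]
  They lie across triangles that share an edge with $\Delta$, and
  these are not special by Lemma~\ref{lem:edges}.  Multiplying by $q$
  shows that $A_q$ is joined to $B_p$ exactly when $p\in qS$.

  Our graph is therefore the incidence graph between the elements of
  $Q$ and the triples $qS$.  It is bipartite, and by
  Lemma~\ref{lem:edges} it has no $4$-cycle.  Finally, number the
  elements $1,i,-k,-j,-1,-i,k,j$ from $0$ to $7$.  The triples
  $\{n,n+1,n+3\}$ with $n=0,1,2,3$ become $-kS$, $jS$, $-S$ and $iS$,
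  and the other four become their negatives.
\end{proof}

Copies of $C$ tile $\quat$, with vertices and centers in the following
sets.

\begin{defn}[Lattices]
  Let $\Lambda=\Z^4\cup(\Z+\frac12)^4$ be the ring of Hurwitz
  integers.  Call a point of $\Z^4$ \emph{even} or \emph{odd}
  according to the sum of its coordinates.  Let $D$ be the lattice of
  even points and let $V=\Lambda\setminus D$.  A sum of four odd
  squares is $4$ modulo $8$, so $D$ is also the set of $x\in\Lambda$
  with $|x|^2$ even.
\end{defn}

\begin{fact}[The $16$-cell tiling]\label{fact:tiling}
  For $v\in V$, the convex hull $C_v$ of the points of $D$ at distance
  $1$ from $v$ is a congruent copy of $C$ centered at $v$.  The
  polytopes $C_v$ form a tiling of $\quat$.
\end{fact}

This is the regular honeycomb $\{3,3,4,3\}$, the Delaunay tiling of the
$D_4$ lattice; see \cite[Chapter~VIII]{Co73} and
\cite[Chapter~4, \S7.2]{CoSl99}.  It arises from the unit cubical
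tiling by slicing off every corner at an odd vertex.  The sixteen
corners at an odd point $v$ assemble into $C_v=v+C$, and what remains
of each cube is the tile around its center.

\begin{lem}[Dual cells]\label{lem:dual}
  In the $16$-cell tiling, the dual of a tile is its center, the dual
  of a tetrahedron is a unit segment, and the dual of a triangle is an
  equilateral triangle with unit sides.
\end{lem}

\begin{proof}
  The unit outward normals to the facets of $C$ are the vectors
  $u=\frac12(\pm1\pm i\pm j\pm k)$, and the facet with normal $u$ has
  barycenter $u/2$.  Hence the centers of two adjacent tiles are one
  unit apart, and their midpoint is the barycenter of the common
  tetrahedron.

  Given a triangle, move the tiling by an isometry so that this
  triangle is $\Delta$ and $C$ is a tile.  The facets of $C$
  containing $\Delta$ have normals $u_\pm=\frac12(\pm1+i+j+k)$, which
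  make an angle of $\frac\pi3$.  So all dihedral angles are
  $\frac{2\pi}3$, and exactly three tiles contain $\Delta$.  Their
  centers $0,u_+,u_-$ span an equilateral triangle with center
  $\frac13(i+j+k)=\hat\Delta$, and the simplices of $\Delta^*$ form
  its barycentric subdivision.
\end{proof}

\section{The group $\refl(\wt G_4)$\label{sec:group}}

This section shows that the fixed hyperplanes are unions of triangles
of the $16$-cell tiling.  We use the same generators as \cite{CoMc21}.

\begin{defn}[The group $\refl(\wt G_4)$]
  Let $\zeta=\frac12(1+i+j+k)$, so that $\zeta^2=\zeta-1$ and
  $\zeta^3=-1$.  Regard $\quat$ as a right vector space over
  $\C=\R+\R\zeta$, and write $L_q(x)=qx$.  The map $r(x)=\zeta x\zeta$
  multiplies $\C$ by $\zeta^2$.  It fixes each $x\in\C^\perp$, because
  such an $x$ anticommutes with $i+j+k$.  Thus $r$ is a complex
  reflection of order $3$.  The group $G=\refl(\wt G_4)$ is generated
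  by the three reflections
  \[ r,\qquad L_i\,r\,L_i^{-1},\qquad x\mapsto r(x)+2, \]
  and the first two generate $G_0=\refl(G_4)$.  We write $M$ for the
  union of the fixed hyperplanes of all reflections in $G$.
\end{defn}

From now on we identify $Q$ with the group of maps $L_q$, $q\in Q$.

\begin{lem}[Structure]\label{lem:structure}
  We have $G_0=Q\rtimes\langle r\rangle$ and $G=2\Lambda\rtimes G_0$.
  The group $G$ preserves the $16$-cell tiling and is transitive on
  its tiles.
\end{lem}

\begin{proof}
  Conjugation by $\zeta$ sends $i\mapsto j\mapsto k\mapsto i$, and
  $rL_qr^{-1}=L_{\zeta q\zeta^{-1}}$.  So $r$ normalizes $Q$ and
  $G_0\subset Q\rtimes\langle r\rangle$.  Equality holds because $G_0$
  contains $L_irL_i^{-1}r^{-1}=L_{-k}$ and its conjugates under $r$.
  The $G_0$-orbit of $1$ is $\Phi=Q\cup Q\zeta^2\cup Q\zeta^4$, which
  consists of all $24$ unit vectors of $\Lambda$ and spans $\Lambda$.
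  Since $G$ is generated by $G_0$ and translation by $2$, it follows
  that $G=2\Lambda\rtimes G_0$.

  The group $G_0$ preserves $\Lambda$ and lengths, and
  $2\Lambda\subset D$.  Hence $G$ preserves $D$, $V$ and the tiling.
  Modulo $2\Z^4$, each point of $V$ is congruent to a point of $\Phi$
  or to a permutation of $(1,1,1,0)$, and subtracting $2\zeta$ moves
  the latter into $\Phi$.  Thus $V=\Phi+2\Lambda$ is the $G$-orbit
  of~$1$.
\end{proof}

Taking linear parts now identifies the stabilizer of a point $x$ with
\[ H_x=\{g\in G_0\mid x-g(x)\in2\Lambda\}. \]

\begin{lem}[Fixed hyperplanes]\label{lem:hyperplanes}
  A point $x$ lies in $M$ if and only if $H_x$ has an element of order
  $3$.  Moreover $M=\bigcup_{q\in Q}qM_1$, where
  \[ M_1=\{a+bi+cj+dk\mid a\in\Z,\ a+b+c+d\in2\Z\}. \]
\end{lem}

\begin{proof}
  The only involution in $G_0=Q\rtimes\langle r\rangle$ is $L_{-1}$.
  An element of even order therefore fixes no nonzero vector and is
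  not a reflection.  Since $|G_0|=24$, the other non-trivial elements
  have order $3$, and by Sylow's theorem they are the reflections
  $L_qr^{\pm1}L_q^{-1}$ with $q\in Q$.  This proves the first claim,
  and reduces the second to showing that $r\in H_x$ exactly when
  $x\in M_1$.  For $x=a+bi+cj+dk$ we have
  \[ x-r(x)=2a+(b+c+d-a)\zeta, \]
  because both sides are $\R$-linear, vanish on $\C^\perp$ (where
  $a=b+c+d=0$), and agree at $1$ and at $\zeta$.  As
  $2\Lambda\cap\C=2\Z+2\Z\zeta$, this vector lies in $2\Lambda$
  exactly when $x\in M_1$.
\end{proof}

The observation on which the article rests is now a matter of rounding.

\begin{prop}[The hyperplanes form a subcomplex]\label{prop:subcomplex}
  The set $M$ is the union of the triangles $v+q\Delta$ with
  $v\in\Z^4$ odd and $q\in Q$, all of which are faces of the $16$-cell
  tiling.  The faces of $C_1=1+C$ contained in $M$ are its vertices,
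  its edges and the eight triangles $1+q\Delta$.
\end{prop}

\begin{proof}
  If $v$ is odd, then $v\pm\Delta\subset M_1$.  Conversely, let
  $x=a+bi+cj+dk$ be in $M_1$.  The fractional parts of $b$, $c$ and
  $d$ add up to $0$, $1$ or $2$.  If the sum is $0$, then $v=x-i$ is
  odd and $x\in v+\Delta$.  If it is $1$, rounding down gives an odd
  $v$ with $x\in v+\Delta$.  If it is $2$, rounding up gives an odd
  $v$ with $x\in v-\Delta$.  Since $Q$ permutes the odd points,
  Lemma~\ref{lem:hyperplanes} shows that $M$ is the stated union, and
  $v+q\Delta$ is a face of $C_v=v+C$.

  In particular, $M$ contains no other face of dimension $2$ or more.
  For odd $v$, the unique integer point nearest to the barycenter of
  any triangle of $v+C$ is $v$.  So $v+q\Delta$ is a face of $C_1$
  only when $v=1$.  By Lemma~\ref{lem:edges}, the triangles
  $1+q\Delta$ cover the edges of $C_1$.
\end{proof}

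\section{Proofs of Main Theorems\label{sec:theorems}}

It remains to assemble the pieces.  We use Gromov's link condition in
the following form \cite[II.5.2--II.5.6]{BrHa99}.

\begin{fact}[Link condition]\label{fact:link}
  Consider a connected piecewise euclidean $2$-complex with finitely
  many isometry types of cells.  If every simple loop in every vertex
  link has length at least $2\pi$, then the complex is non-positively
  curved and its universal cover is a complete $\cat(0)$ space.
\end{fact}

\begin{defn}[Complement complex $K$]
  Let $K$ be the union of the dual cells $\sigma^*$, where $\sigma$
  runs over the faces of the $16$-cell tiling that are not contained
  in $M$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{main:complement}]
  Proposition~\ref{prop:subcomplex} and Lemma~\ref{lem:retract} give a
  $G$-equivariant deformation retraction from $\quat\setminus M$ onto
  $K$.  Because $G$ is transitive on tiles, the proposition also shows
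  that the faces not contained in $M$ are all the tiles, all the
  tetrahedra and some of the triangles.  By Lemma~\ref{lem:dual}, $K$
  is a connected $2$-complex with vertex set $V$ whose $2$-cells are
  equilateral triangles with unit sides.

  The edges of $K$ at the vertex $1$ are dual to the facets of $1+C$,
  and the $2$-cells at this vertex are dual to the translates of the
  non-special triangles of $C$.  So the link of $1$, and by
  transitivity of every vertex, is the M\"obius-Kantor graph of
  Lemma~\ref{lem:facets}.  Its cycles have at least six edges, each of
  length $\frac\pi3$, and Fact~\ref{fact:link} applies.
\end{proof}

\begin{rem}[Comparison with the original complex]
  The complex in \cite{CoMc21} consists of the faces of the Voronoi
  tiling of $D$ that miss $M$.  That tiling is the regular honeycomb
  reciprocal to ours, so its faces are the cells $\sigma^*$.  Since
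  $\sigma^*$ meets $M$ exactly when $\sigma\subset M$, the two
  complexes are the same subset of $\quat$ with the same cells.
\end{rem}

The non-regular points can be read off from the groups $H_x$.

\begin{proof}[Proof of Theorem~\ref{main:fixed-points}]
  Let $x\notin M$.  By Lemma~\ref{lem:hyperplanes}, $H_x$ is a
  $2$-group, so it lies in $Q$.  It is therefore non-trivial exactly
  when it contains $L_{-1}$, that is, when $x\in\Lambda$.  As $D$ lies
  in $M$ and $V$ misses it, the non-regular points outside $M$ are the
  points of $V$.  Their stabilizers are all conjugate to that of $1$.
  Nonzero vectors of $2\Lambda$ have length at least $2$, so for
  $q\in Q$ we have $1-q\in2\Lambda$ only when $q=\pm1$.  Hence
  $|H_1|=2$.
\end{proof}

Finally, we lift the action of $G$ to the universal cover.

\begin{proof}[Proof of Theorem~\ref{main:braid-group}]
  Let $X=\quat\setminus M$, let $p\colon\wt X\to X$ be its universal
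  cover, and let $\Gamma$ be the group of all lifts to $\wt X$ of
  elements of $G$.  Since $G$ acts properly on $X$, the group $\Gamma$
  acts properly on $\wt X$, with quotient $X/G$.  By uniqueness of
  lifts, the stabilizer in $\Gamma$ of a point $y$ maps isomorphically
  onto the stabilizer in $G$ of $p(y)$.  By
  Theorem~\ref{main:fixed-points}, $\Gamma$ acts freely on
  $Y=\wt X\setminus p^{-1}(V)$, and $Y/\Gamma$ is the space of regular
  orbits.  Now $Y$ is the complement of a closed discrete set in a
  simply connected $4$-manifold, so it is simply connected.  Hence
  $\Gamma\cong\braid(\wt G_4)$.

  By Theorem~\ref{main:complement}, the $\Gamma$-invariant set
  $p^{-1}(K)$ is the universal cover of $K$, and it is $\cat(0)$ by
  Fact~\ref{fact:link}.  The action of $\Gamma$ on this locally finite
  complex is proper and isometric.  It is transitive on vertices, and
  so cocompact, and the vertex stabilizers have order $2$.
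\end{proof}

\end{document}
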